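# Unbounded Growth of Density Perturbations in a flat FLRW Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order theory predicts that small fluctuations in the matter temperature grow to a density contrast of order one in a flat Friedmann-Lemaître-Robertson-Walker universe. It is proved from the full non-linear Newtonian equations, without symmetry and with shocks allowed, that this growth does not saturate. A flow that exists for all time either loses all its Fourier modes or has a density variance that tends to infinity. The sign of its limiting energy decides which, whether or not Cold Dark Matter is present. In a monatomic perfect gas, every sufficiently weak temperature perturbation leads to the second case, whatever its sign, profile or mass. For a plane wave of 3500 solar masses, every non-zero amplitude up to 7% suffices.

## I. Introduction

Miedema [1] asked whether fluctuations in the matter temperature at decoupling can seed Population III stars in a flat FLRW universe with $\Lambda=0$. By integrating a first-order equation numerically, he found that a temperature deficit of 0.5% brings the density contrast to unity before the present time. The growth is fastest at $3.5\times10^3\,\mathrm M_\odot$, which he called the relativistic Jeans mass.

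A first-order equation loses its validity when the contrast approaches unity. It cannot exclude that pressure and shocks stop the growth at a finite contrast. The present article excludes this.

### A. Former Results: First-Order and Non-Linear Theory

The first-order theory of a gas in an expanding universe goes back to Bonnor [2]. The equation of Ref. [1] was later solved in Bessel functions [3]. Temperature perturbations in a realistic thermal history were computed by Naoz and Barkana [4].

For pressure-less matter, non-linear collapse is classical [5]. With pressure, Liu and Shi [6] proved growth for a model equation that keeps one non-linear term. Liu [7] obtained blow-up for homogeneous and spherical perturbations with specially chosen entropy sources. For collisionless matter, Rein [8] proved stability of open universes, by a method that does not reach the flat case.

Recently Bernhardt, Fajman and Wyatt [9] proved that the flat universe is stable under the Einstein-Euler equations for polytropic index $n>3$. They conjectured instability for $0<n<3$. A monatomic gas has $n=3/2$.

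### B. Results from the Energy Method

The theorems below give the Newtonian form of this instability for the monatomic gas, with a stronger conclusion: the contrast diverges. They hold for weak solutions, so the formation of a shock does not end the argument. To my knowledge, no earlier result gives unbounded contrast for such solutions from general small data.

Several tools are borrowed: the cosmic energy equation of Irvine and Layzer [10], LaSalle's invariance principle [11], the relative free energy of gas dynamics [12], and supercomoving time [13]. Inequalities like (20) and critical points of the Coulomb energy have been studied for gradient flows [14]. No novelty is claimed for these tools.

## II. Outline

The perturbations of Ref. [1] measure parsecs, far below the horizon, and their velocities are non-relativistic. We therefore use Newtonian gravity on the background $a=(t/t_0)^{2/3}$. Section VII shows that the first-order limit is the equation of Ref. [1].

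The flow is periodic, and the comoving side of the box is the unit of length. Brackets denote box averages. A prime denotes differentiation with respect to $\tau=\ln a$. Let $\rho=1+\delta$ be the density divided by its mean, $\mathbf j$ the mass flux and $\Pi$ the stress. Then

$$\rho'+\nabla\cdot\mathbf j=0,\qquad \mathbf E=\nabla\psi,\qquad \nabla^2\psi=\delta, \tag{1a}$$

$$\mathbf j'+\tfrac12\mathbf j+\nabla\cdot\Pi=-\tfrac32(\mathbf E+\nabla\cdot M),\qquad M=\mathbf E\otimes\mathbf E-\tfrac12|\mathbf E|^2I. \tag{1b}$$

The right-hand side of (1b) equals $-\tfrac32\rho\mathbf E$ when $\rho\in L^{3/2}$. Define

$$K=\tfrac12\langle\operatorname{tr}\Pi\rangle,\qquad w=\tfrac12\langle|\mathbf E|^2\rangle,\qquad F=K-\tfrac32w. \tag{2}$$

Here $K$ is the bulk plus thermal kinetic energy. The cosmic energy equation [10] reads $F'=-K$. Allowing for heat loss, we require only

$$F(\tau_2)+\int_{\tau_1}^{\tau_2}K\,d\tau\le F(\tau_1),\qquad \tau_1\le\tau_2. \tag{3}$$

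A *flow* is a distributional solution of (1) that satisfies (3), with $\rho\ge0$, $\langle\rho\rangle=1$, $\Pi\ge\mathbf j\otimes\mathbf j/\rho$ as matrices, and $K,w$ locally bounded in time. Times are taken from a set of full measure, containing $\tau=0$, on which (3) holds. The definition covers a monatomic gas, collisionless Cold Dark Matter (CDM), and mixtures of the two.

A *gas flow* has $\mathbf j=\rho\mathbf u$, with $\mathbf u=d\mathbf x/d\tau$, and

$$\Pi=\rho\mathbf u\otimes\mathbf u+\rho\theta I,\qquad \theta=\frac{k_{\rm B}T}{ma^2H^2},\qquad S=\tfrac32\ln\frac{\theta}{\bar\theta}-\ln\rho,\qquad\bar\theta=\theta_0e^{-\tau}. \tag{4}$$

It also obeys the Second Law,

$$(\rho S)'+\nabla\cdot(\rho S\mathbf u)\ge0. \tag{5}$$

The constant $\theta_0$ is fixed by $\langle\rho S\rangle=0$ at $\tau=0$. As in Ref. [1], CDM may be counted as part of this gas, with $m$ the mean particle mass.

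## III. Results

**Theorem 1.** For a flow that exists for all $\tau\ge0$, let $F_\infty=\lim F\ge-\infty$.

(a) If $F_\infty\ge0$, then $\int_0^\infty e^\tau w\,d\tau\le\frac23F(0)$, and every Fourier coefficient of $\delta$ tends to zero.

(b) If $F_\infty<0$, then $\langle\rho^{3/2}\rangle\to\infty$. In particular $\langle\delta^2\rangle\to\infty$ and $\sup\delta\to\infty$.

(c) Let any flow, global or not, have $F(\tau_1)\le-h$ with $0<h\le\frac13$, and $\rho\le\Delta$ on $[\tau_1,\tau_2]$. Then $\tau_2-\tau_1\le c\,\Delta^2\ln^2(\Delta/h)$, with a universal constant $c$.

The next theorem identifies initial values that lead to case (b). For a wave $\varphi=\cos(\mathbf q\cdot\mathbf x+\alpha)$ of the box, $\mathbf q\ne0$, put

$$\xi^2=\tfrac{20}3q^2\theta_0,\qquad z=\langle\rho\varphi\rangle,\qquad\sigma=\langle\rho S\varphi\rangle. \tag{6}$$

In the notation of Ref. [1], $\xi=2\mu_{\rm m}$. Let

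$$C(y)=2+\cos y-\frac{3\sin y}{y},$$

with first and second derivatives $C_1$ and $C_2$. Denoting initial values by a subscript $0$, define

$$A=\frac3{\xi^3}\Bigl[\xi C_2(\xi)z_0+2C_1(\xi)z_0'-\tfrac25\xi C(\xi)\sigma_0\Bigr],\qquad B=\frac{F(0)}{\theta_0}-\frac32. \tag{7}$$

The number $A$ is the first-order growing amplitude. The initial free energy $B$ is of second order in the perturbation.

**Theorem 2.** Suppose that for one wave

$$|A|>\kappa(\xi)B,\qquad \kappa(\xi)=\min\Bigl(\frac{\xi^2}3,\frac{17}\xi\Bigr). \tag{8}$$

Then there are $\tau_*$ and $h>0$, depending only on the initial values, such that every gas flow with $S\ge-\frac32$ has $F\le-h$ for $\tau\ge\tau_*$.

The bound on $S$ is inherited from the initial values in any flow that obeys the minimum entropy principle [15].

**Corollary.** Let initially $\rho=1$, $\mathbf u=0$ and $T=T_0e^{\epsilon\chi(\mathbf x)}$, where $\chi\not\equiv0$ is bounded and has zero mean. Then (8) holds for all sufficiently small $\epsilon\ne0$. Every global gas flow with $S\ge-\frac32$ therefore has $\langle\delta^2\rangle\to\infty$. No such flow, global or not, keeps $\rho\le\Delta$ beyond $\tau=c_1\Delta^2\ln^2(\Delta/|\epsilon|)$, where $c_1$ depends only on $\chi$ and $\theta_0$. For $\chi=\varphi$, condition (8) holds whenever

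$$0<|\epsilon|<\frac{9\,C(\xi)}{4\,\xi^2\kappa(\xi)}. \tag{9}$$

Section VI C extends the divergence to a separate collisionless CDM component, for long waves.

For arbitrary amplitudes a weaker conclusion survives. It uses the fact that no particle loses entropy: $\langle\rho Z(S)\rangle$ does not decrease for any bounded, continuous, non-decreasing $Z$. This holds for piecewise smooth adiabatic flows with physical shocks.

**Theorem 3.** Let initially $\rho=1$ and $\mathbf u=0$, and let $\ln T$ be bounded and non-constant. In every global gas flow in which no particle loses entropy, the total variation $\langle|\nabla\rho|\rangle$ is unbounded in time.

## IV. Basic Equations

### A. Free energy

Put $\vartheta=\theta/\bar\theta$ and

$$g=\tfrac32\rho(\vartheta-1-\ln\vartheta)+\rho\ln\rho-\rho+1\ge0 .$$

The pressure is then given exactly by

$$\tfrac32\rho\vartheta=g+\tfrac52\rho-1+\rho S. \tag{10}$$

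At fixed $S$, the minimum of $g/\rho$ is $\frac52(e^y-1-y)$ with $y=\frac25S$. For $S\ge-\frac32$ one has $e^y-1-y\ge\frac12y^2+\frac16y^3\ge\frac25y^2$. Hence $g\ge\frac4{25}\rho S^2$, and

$$\rho|S||\mathbf u|\le\frac{5\sqrt{\bar\theta}}{2\sqrt2}\Bigl(\frac{\rho|\mathbf u|^2}{2\bar\theta}+g\Bigr). \tag{11}$$

By (5), $\Sigma=\langle\rho S\rangle\ge0$ is the total entropy produced. Define

$$R=\frac K{\bar\theta}-\frac32=\frac{\langle\rho|\mathbf u|^2\rangle}{2\bar\theta}+\langle g\rangle+\Sigma\ge0,\qquad W=\frac{3w}{2\bar\theta},\qquad f=R-W. \tag{12}$$

Thus $f=F/\bar\theta-\frac32$ and $f(0)=B$. Inequality (3) gives $d(e^\tau F)\le-\frac32e^\tau w\,d\tau$, that is,

$$df\le-W\,d\tau. \tag{13}$$

It also gives $d(\bar\theta f)\le-\bar\theta R\,d\tau\le0$. Therefore

$$F(\tau)\le\bar\theta(\tau_1)f(\tau_1)+\tfrac32\bar\theta(\tau),\qquad\tau\ge\tau_1. \tag{14}$$

Once $f$ is negative, $F$ becomes negative after a known time.

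### B. Exact equation for one wave

Testing (1a) with $\varphi$ and (1b) with $\nabla\varphi$ yields

$$z''+\tfrac12z'-\tfrac32z=-q^2\bigl\langle\varphi\,(\Pi_{nn}+\tfrac32M_{nn})\bigr\rangle ,$$

where $n$ denotes the direction of $\mathbf q$. By (5), $\sigma-\sigma_0$ equals $\int_0^\tau J\,d\tau$, with $J=\langle\rho S\mathbf u\cdot\nabla\varphi\rangle$, plus a production term of modulus at most $\Sigma$. Substituting (10) and changing to $r=e^{-\tau/2}$, we get

$$z_{rr}+\Bigl(\xi^2-\frac6{r^2}\Bigr)z=-\tfrac35\xi^2\Bigl[\tfrac23\sigma_0+Q+\tfrac23\int_0^\tau J\,d\tau\Bigr]. \tag{15}$$

The term $Q$ is the sum of $\langle\varphi(\rho u_n^2+\frac32M_{nn})\rangle/\bar\theta$, of $\frac23\langle\varphi g\rangle$, and of $\frac23$ times the production term. Since $|M_{nn}|\le\frac12|\mathbf E|^2$ and $q\sqrt{\bar\theta}=\xi r\sqrt{3/20}$, expressions (11) and (12) give

$$|Q|\le2R+W,\qquad\tfrac23|J|\,d\tau\le\sqrt{5/6}\;\xi R\,|dr|,\qquad|z'|\le\xi r\sqrt{3R/10}. \tag{16}$$

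One has $C_1(y)=yj_2(y)$, with $j_2$ the spherical Bessel function. Hence $Y(r)=C_1(\xi r)$ solves the homogeneous form of (15). Multiplying (15) by $Y$ and integrating from $r_1$ to $1$, we obtain the exact identity

$$A=\frac9{5\xi}\int_{r_1}^1Y\Bigl(Q+\tfrac23\int_0^\tau J\,d\tau\Bigr)dr-\frac3{\xi^3}\Bigl[Yz_r-Y_rz+\tfrac25\xi\sigma_0C(\xi r)\Bigr]_{r=r_1}. \tag{17}$$

To first order $Q=J=0$, and (17) gives $z\approx Ae^\tau$ at late times.

We shall need

$$|C_1(y)|\le\min\Bigl(\frac{y^3}{15},\frac43\Bigr),\qquad0<C(y)\le\min\Bigl(\frac{y^4}{60},\frac{10}3\Bigr),\qquad y>0. \tag{18}$$

The power bounds follow from $|j_2|\le y^2/15$. They imply the constant bounds for $y\le2.7$ and $y\le3.7$, respectively. For larger $y$, use $|C_1|^2\le1+3y^{-2}+9y^{-4}$ and $C\le2+(1+9y^{-2})^{1/2}$.

Positivity is the Cusa-Huygens inequality. It holds because $y-3\sin y/(2+\cos y)$ vanishes at $y=0$ and has derivative $(1-\cos y)^2/(2+\cos y)^2$.

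## V. Initial Values

For the initial values of the Corollary, (7) becomes

$$A=-\frac95\,\frac{C(\xi)}{\xi^2}\,\epsilon\langle\chi\varphi\rangle,\qquad B=\tfrac32\bigl(\langle e^{\epsilon\chi}\rangle-1\bigr)=O(\epsilon^2). \tag{19}$$

Since $C>0$, no wavelength has a vanishing growing mode. Some wave has $\langle\chi\varphi\rangle\ne0$, so (8) holds for small $\epsilon\ne0$.

For $\chi=\varphi$ and $|\epsilon|\le1$, the modified Bessel function $I_0$ gives $B=\frac32(I_0(\epsilon)-1)\le\frac25\epsilon^2$. This proves (9), whose right-hand side is less than one by (18).

With the WMAP values and the mass convention of Ref. [1], a perturbation starting at decoupling has mass $4.6\times10^5\,\xi^{-3}\,\mathrm M_\odot$. The right-hand side of (9) is about 7.6% at $3.5\times10^3\,\mathrm M_\odot$. It tends to $9/80$ for large masses and is positive for every mass.

## VI. Formation of Structure

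### A. Proof of Theorem 1

*Part (a).* Integrate $d(e^\tau F)\le-\frac32e^\tau w\,d\tau$ and use $F\ge0$. By (3) also $\int K\,d\tau<\infty$. Since $|\delta_{\mathbf q}|^2\le2q^2w$ and $|\delta_{\mathbf q}'|^2\le2q^2K$, each Fourier coefficient and its derivative are square integrable in time. The coefficient therefore tends to zero.

*Part (b).* Suppose that $\rho(\tau_n)$ is bounded in $L^{3/2}$ for some $\tau_n\to\infty$. Along a subsequence, $\rho(\tau_n)\to\rho_*$ weakly in $L^{3/2}$. By Rellich's theorem, $\mathbf E(\tau_n)\to\mathbf E_*$ strongly in $L^2$. Put $w_*=\frac12\langle|\mathbf E_*|^2\rangle$. From $F\ge-\frac32w$ we get

$$\tfrac32w_*\ge-F_\infty>0 .$$

Thus $F_\infty$ is finite, and (3) gives $\int_0^\infty K\,d\tau<\infty$.

Consider the shifted flows at times $\tau_n+s$, $0<s<1$. Since $\langle|\mathbf j|\rangle\le\sqrt{2K}$, both $\mathbf j$ and $\Pi$ tend to zero in $L^1$ of space and time. By (1a), the shifted densities tend to $\rho_*$ as distributions. Moreover,

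$$\int_0^1w(\tau_n+s)\,ds=\tfrac23\int_0^1(K-F)\,ds\to-\tfrac23F_\infty\le w_* .$$

The shifted fields therefore converge weakly to $\mathbf E_*$ in $L^2$ of space and time, and the limit of their norms does not exceed the norm of $\mathbf E_*$. The convergence is consequently strong, and $M$ converges in $L^1$.

Passing to the limit in (1b) gives $\rho_*\mathbf E_*=0$. The gradient of the Sobolev field $\mathbf E_*$ vanishes almost everywhere on the set where $\mathbf E_*=0$. Hence $\rho_*=1+\nabla\cdot\mathbf E_*=1$ almost everywhere on the set where $\rho_*>0$. As $\langle\rho_*\rangle=1$, this forces $\rho_*\equiv1$ and $w_*=0$, a contradiction.

*Part (c).* We first show that $0\le\rho\le\Delta$ implies

$$w\le3\Delta D,\qquad D=\langle\rho|\mathbf E|^2\rangle. \tag{20}$$

By mollification we may take $\rho$ smooth. Put $X=\|\rho\mathbf E\|_2$ and $G=\|\nabla|\mathbf E|^2\|_2$. Multiplying $\nabla^2\mathbf E=\nabla\rho$ by $|\mathbf E|^2\mathbf E$ and integrating by parts gives

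$$\langle|\mathbf E|^2|\nabla\mathbf E|^2\rangle+\tfrac12G^2=\langle\rho(\rho-1)|\mathbf E|^2\rangle+\langle\rho\mathbf E\cdot\nabla|\mathbf E|^2\rangle\le X^2+XG .$$

The first term is at least $\frac14G^2$, so $G\le2X$. Next,

$$2w=D-\langle|\mathbf E|^2\nabla\cdot\mathbf E\rangle=D+\langle\mathbf E\cdot\nabla|\mathbf E|^2\rangle\le D+w+2X^2 .$$

Since $X^2\le\Delta D$ and $\Delta\ge1$, inequality (20) follows.

On $[\tau_1,\tau_2]$ one has $K\le\frac32w$ and $\frac23h\le w\le\Delta/8\pi^2$. Let

$$\mathbf E_\ell=e^{\ell^2\nabla^2}\mathbf E,\qquad\ell^2=\frac h{9\Delta^3},\qquad p=\tfrac12\langle\mathbf E\cdot\mathbf E_\ell\rangle .$$

The Gaussian factor allows the Fourier series of $p$ to be differentiated term by term. From (1), $p'=-\langle\mathbf j\cdot\mathbf E_\ell\rangle$ and

$$p''+\tfrac12p'=\langle\mathbf E'\cdot\mathbf E_\ell'\rangle+\tfrac32\langle\rho\mathbf E\cdot\mathbf E_\ell\rangle-\langle\Pi:\nabla\mathbf E_\ell\rangle. \tag{21}$$

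The first term on the right is non-negative. For the second, $\|\mathbf E-\mathbf E_\ell\|_2\le\ell\|\delta\|_2\le\ell\sqrt\Delta$ and (20) give

$$\langle\rho\mathbf E\cdot\mathbf E_\ell\rangle\ge\tfrac12D-\tfrac12\ell^2\Delta^2\ge\frac w{12\Delta}.$$

For the third, write $\nabla\mathbf E_\ell=-\int_{\ell^2}^\infty\nabla\nabla e^{s\nabla^2}\delta\,ds$. The integrand is at most a constant times $\Delta/s$ for $s\le1$, and decays exponentially afterwards. Since $\Pi\ge0$,

$$|\langle\Pi:\nabla\mathbf E_\ell\rangle|\le LK,\qquad L=c_2\Delta\ln(\Delta/h),$$

with a universal constant $c_2\ge1$.

Now put $V=p'+\frac12p-LF$. By (3) and (21), $dV\ge(w/8\Delta)\,d\tau$. We have $|p'|\le\sqrt{6\Delta}\,w$, $0\le p\le w$ and $|F|\le\frac32w$, so that $|V|\le5Lw$. Together with $w\ge\frac23h$, this yields

$$dV\ge\frac{|V|+Lh}{80\Delta L}\,d\tau .$$

Integration over the range $|V|\le5L\Delta/8\pi^2$ gives $\tau_2-\tau_1\le160\,\Delta L\ln(1+\Delta/h)$, which proves (c). ∎

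### B. Proof of Theorem 2 and the Corollary

If $B<0$, the assertion follows from (14). Otherwise choose $B_*>B$ with $\kappa B_*<|A|$. Suppose that $f(\tau_1)\ge B-B_*$ for some $\tau_1>1$. By (13), on $[0,\tau_1]$,

$$R\le B_*+W,\qquad\int W\,d\tau\le B_*,\qquad\int W\,dr\le\tfrac12B_* . \tag{22}$$

Let $r_1$ correspond to a time in $[\tau_1-1,\tau_1]$ at which $W\le B_*$. We estimate the three contributions to (17).

*The term with $Q$.* By (16) and (22),

$$\int|YQ|\,dr\le B_*\Bigl(2\int_0^1|Y|\,dr+\tfrac32\sup|Y|\Bigr)\le B_*\min\Bigl(\frac{14}3,\frac{2\xi^3}{15}\Bigr).$$

*The term with $J$.* After the order of integration is exchanged, the integral is bounded by

$$\sqrt{5/6}\int_{r_1}^1R\,|C(\xi r)-C(\xi r_1)|\,dr\le\sqrt{5/6}\;B_*\min\Bigl(5,\frac{7\xi^4}{600}\Bigr).$$

After multiplication by $9/(5\xi)$, these two contributions total less than $17B_*/\xi$ for all $\xi$, and less than $\xi^2B_*/3$ for $\xi\le4$. For $\xi\ge4$ one has $\kappa=17/\xi$. The total is therefore at most $\kappa B_*$ in every case.

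*The boundary term.* We have $|z|\le1$ and, by (16), $|z_r|\le2\xi\sqrt{3B_*/5}$ at $r_1$. Also $Y=O(r^3)$, $Y_r=O(r^2)$ and $C(\xi r)=O(r^4)$.

Hence, with $c_3$ depending only on $\xi$,

$$|A|\le\kappa B_*+c_3\bigl(1+\sqrt{B_*}+|\sigma_0|\bigr)e^{-\tau_1}. \tag{23}$$

This is false once $\tau_1$ exceeds a value fixed by the initial data. For such a $\tau_1$ we must have $f(\tau_1)<B-B_*$. Then (14) proves the theorem, with $h=\frac12(B_*-B)\bar\theta(\tau_1)$.

For the Corollary take $B_*=|A|/2\kappa$, which is of order $|\epsilon|$ by (19). Then $e^{-\tau_1}$ is of order $|\epsilon|$, $h$ is of order $\epsilon^2$, and $\tau_*=O(\ln|\epsilon|^{-1})$. Parts (b) and (c) of Theorem 1 complete the proof. ∎

### C. Collisionless CDM

Let the gas carry only a fraction $b>0$ of the mass. The remainder is collisionless and is initially uniform, cold and at rest. The totals form a flow, and the gas obeys its own continuity equation, (5), and $S\ge-\frac32$.

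Normalize the gas density to mean one and use it in $S$, $g$, $\sigma$ and $J$. Divide the total energies in (12) by $b\bar\theta$ instead of $\bar\theta$. Then $R$ gains the non-negative kinetic energy of the CDM, and (13) and (16) are unchanged. Inequality (14) holds with $b\bar\theta$ in place of $\bar\theta$. Equation (15) becomes

$$z_{rr}-\frac{6z}{r^2}=-\tfrac35b\xi^2\Bigl[\tfrac53z_{\rm g}+\tfrac23\sigma_0+Q+\tfrac23\int_0^\tau J\,d\tau\Bigr], \tag{24}$$

where $z_{\rm g}$ is the amplitude of the wave in the gas alone.

Take $\chi=\varphi$ and $B_*=\frac12\epsilon^2$, and suppose that $f\ge B-B_*$ for all time. The bound on $z'$ in (16) also holds for $z_{\rm g}'$. With (22) it gives $\frac53|z_{\rm g}|\le\xi\sqrt{5B_*}$.

Multiply (24) by $r^3$ and integrate. The boundary terms vanish at $r=1$ and tend to zero as $r_1\to0$, as before. One finds

$$\tfrac12|\epsilon|\le\sqrt{5/2}\;\xi|\epsilon|+O(\epsilon^2).$$

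This is impossible for $\xi\le0.3$ and small $\epsilon\ne0$. Thus $F_\infty<0$, and $\langle\delta^2\rangle\to\infty$ for every $b>0$. The corresponding masses exceed about $2\times10^7\,\mathrm M_\odot$.

### D. Proof of Theorem 3

Suppose that $\langle|\nabla\rho|\rangle$ is bounded. Then $\rho$ is bounded in $L^{3/2}$ and stays in a compact subset of $L^1$. By Theorem 1(b), $F_\infty\ge0$. Hence $f\ge0$ by (14), and $\int_0^\infty W\,d\tau\le B$ by (13).

Let $k=\sup\vartheta_0$ and $Z(S)=\min(e^{2S/3},k)$. Since $\rho-\rho^{5/3}\le(1-\rho)_+$,

$$\rho\vartheta=\rho^{5/3}e^{2S/3}\ge\rho Z(S)-k(1-\rho)_+ .$$

Averaging, and using $\langle\rho Z(S)\rangle\ge\langle\vartheta_0\rangle=1+\frac23B$, gives

$$B+\frac{\langle\rho|\mathbf u|^2\rangle}{2\bar\theta}-\tfrac34k\|\delta\|_1\le R\le B+W-\int_0^\tau W\,d\tau. \tag{25}$$

Choose $\tau_n\to\infty$ with $W(\tau_n)\to0$. By compactness, $\|\delta(\tau_n)\|_1\to0$. Then (25) forces $\int_0^\infty W\,d\tau=0$, so that $\rho\equiv1$.

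Now (25) gives $\mathbf u\equiv0$ and $\langle\vartheta\rangle=\langle\vartheta_0\rangle$, while (5) gives $\vartheta\ge\vartheta_0$. Hence $\vartheta=\vartheta_0$. Equation (1b) then requires $\nabla\vartheta_0=0$, contrary to the hypothesis. ∎

## VII. Heat Loss during Contraction

Theorem 1 allows any amount of heat loss, but the growth does not need it. To see this, linearize the adiabatic equations. The quantity $s=\delta_T-\frac23\delta$ is then constant, and

$$\delta''+\tfrac12\delta'-\tfrac32\delta=-\tfrac14\xi^2e^{-\tau}(\delta+\tfrac35s).$$

The contrast on surfaces of constant expansion rate is $\delta_\varepsilon=\delta+\frac23\delta'$. It obeys

$$e^\tau(\delta_\varepsilon'-\delta_\varepsilon)=-\tfrac16\xi^2(\delta+\tfrac35s). \tag{26}$$

Applying $1+\frac23\,d/d\tau$ to (26) yields

$$\delta_\varepsilon''+\tfrac32\delta_\varepsilon'-\tfrac52\delta_\varepsilon=-\tfrac14\xi^2e^{-\tau}(\delta_\varepsilon+\tfrac35s). \tag{27}$$

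Written in the variable $t/t_0$, this is the evolution equation of Ref. [1], with $s$ in place of $\delta_T(t_0)$. That equation therefore describes a Newtonian gas which exchanges no heat. Its source term is a conserved entropy perturbation, in agreement with the expression for the entropy in Ref. [3].

Apart from a term of order $10^{-5}$, the initial values of Ref. [1] are $\delta_\varepsilon=\delta_\varepsilon'=0$. By (26) they mean $\delta=-\frac35s$ and $\delta'=-\frac32\delta$. They thus contain a Newtonian density contrast comparable with the temperature perturbation. Expression (7) gives, at late times,

$$\delta_\varepsilon\approx-3s\,\frac{C(\xi)-\xi j_3(\xi)}{\xi^2}\,e^\tau. \tag{28}$$

At $\xi=5.06$, the scale $6.2\,\mathrm{pc}$ of Ref. [1], the coefficient of $-se^\tau$ is $0.205$. For $s=-0.005$, unity is then reached at redshift $0.12$, close to the value $0.13$ reported there. These initial values have $A\ne0$ and $B=O(s^2)$, so Theorem 2 applies to them for small $s$.

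## VIII. Classical Jeans Mass

The classical criterion for instability is $\xi^2<6$. The energy method turns it into a criterion valid at any amplitude.

Let the gas be initially at rest with $S=0$. For all $\rho\ge0$ one has $\rho^{5/3}-1-\frac53\delta\le\frac23\delta^2$, because the left-hand side divided by $\delta^2$ decreases with $\rho$. Consequently

$$\theta_0B\le\sum_{\mathbf q\ne0}\Bigl(\theta_0-\frac3{4q^2}\Bigr)|\delta_{\mathbf q}|^2 .$$

If $\delta\not\equiv0$ contains only waves with $\xi^2<5$, then $B<0$, and the variance diverges in every global gas flow. The wavelengths need exceed the classical Jeans length by only 10%.

By the Corollary, however, neither the classical Jeans mass nor that of Ref. [1] is a lower limit for eventual growth. The latter only marks the fastest first-order growth.

For purely collisionless matter, periodic $C^1$ data with bounded velocities have global classical solutions [16]. Theorem 1 is then unconditional: all such data with $K<\frac32w$ lead to $\langle\delta^2\rangle\to\infty$.

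## IX. Conclusion

Three conclusions follow. Firstly, once the energy $F$ is negative, neither pressure, shocks nor velocity dispersion can keep the density contrast bounded. Secondly, weak temperature perturbations of either sign and of every mass bring a monatomic gas into this regime. Thirdly, neither heat loss nor relativistic corrections are needed for this.

These results have definite limits. They concern Newtonian gravity with $\Lambda=0$. Global existence of gas flows is not proved here. The statements about late times apply to every flow that exists, while Theorem 1(c) and Theorem 2 also apply on finite intervals.

The rigorous time bound is far longer than the first-order estimate, and an unbounded contrast does not by itself imply the ignition of a star. Finally, as in Ref. [1], Compton scattering is neglected. In the real universe it ties the gas temperature to that of the radiation down to a redshift of about 200 [4]. The theorems therefore establish the non-linear outcome of the model of Ref. [1], but not that the actual first stars formed in this way.
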